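\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\T}{\mathfrak t}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}

\begin{center}
{\Large Classification of discrete Klein--Gordon equations and systems with a higher symmetry of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An integrability test for quad-graph systems is derived from the existence of one higher symmetry. The test does not depend on the order of the symmetry. It is used to classify all scalar equations and all irreducible gradient systems $u_{1,1}+u=g(u_1+\bar u_1)$ with a higher symmetry. The scalar result answers a question of Habibullin and Gudkova. With two or more components, $g$ must be an inversion in a simple Jordan algebra.
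\end{abstract}

\section{Introduction}

This paper concerns quad-graph systems
\begin{equation}\label{quad}
u_{1,1}=f(u,u_1,\bar u_1)
\end{equation}
for a field $u(m,n)$ with values in $V=\C^r$. We write $u_k=u(m+k,n)$, $\bar u_k=u(m,n+k)$ and $u_{1,1}=u(m+1,n+1)$. The map $f$ is analytic and its three Jacobian matrices are invertible. Our main subject is the Klein--Gordon class
\begin{equation}\label{KG}
u_{1,1}+u=g(u_1+\bar u_1),
\end{equation}
where $g$ is analytic on a connected, possibly many-sheeted, domain.

Zhiber and Shabat \cite{ZS} found all equations $u_{xy}=g(u)$ with a higher symmetry, with no bound on its order. The usual symmetry tests for (\ref{quad}) require the order to be chosen first. Five-point symmetries are treated in \cite{LY,GY}, second order conditions in \cite{MX}, a prescribed higher order in \cite{GGH}, and systems in \cite{BX}. The choice matters, since the lowest order in a given direction can be two \cite{MX} or three \cite{GY2}.

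Habibullin and Gudkova \cite{HG} studied (\ref{KG}) for $r=1$ using the algebraic test of \cite{HG0}, whose necessity for integrability is stated there as a conjecture. They obtained three families and determined the members with a five-point symmetry. They asked whether
\begin{equation}\label{open}
(u_{1,1}+u-\beta)(u_1+\bar u_1-\alpha)=d,\qquad \alpha\ne\beta,\quad d\ne0,
\end{equation}
has a symmetry of greater order.

We classify (\ref{KG}) without the conjecture, for symmetries of every order and for any number of components. We make two assumptions, both of which hold automatically when $r=1$.
\begin{enumerate}
\item[(G)] $g$ is a gradient: $g'(v)$ is symmetric in suitable linear coordinates.
\item[(I)] $g$ is irreducible: there are no subspaces $W,W'$ with $0<\dim W<r$ and $g'(v)W=W'$ for all $v$.
\end{enumerate}
We prove that a higher symmetry then exists exactly for the following models, up to an affine change of $u$:
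\begin{enumerate}
\item[1)] the scalar linear equations;
\item[2)] the scalar equations $a_1w_{1,1}w_1\bar w_1w+a_2(w_{1,1}w+\epsilon w_1\bar w_1)+a_4=0$, where $w=e^u$, $\epsilon=\pm1$ and $a_1a_4\ne\epsilon a_2^2$;
\item[3)] the systems with $g(x)=\sigma(x^{-1})$, where $x^{-1}$ is the inverse in a simple Jordan algebra on $V$, $\sigma\in GL(V)$, and $g\circ g=\mathrm{id}$.
\end{enumerate}
Family 2) and its symmetry are given in \cite{HG}. It contains discrete sine-Gordon and Liouville equations. For $r=1$, case 3) is the lattice potential KdV equation. Jordan and matrix lattices of this kind are known, see \cite{ASY,BS}. The new result is that the list is complete.

Section 2 derives the test for general systems (\ref{quad}). Section 3 applies it to (\ref{KG}), and the classification is collected in Theorem 5.

\section{Transfer maps and the integrability test}

Fix a solution of (\ref{quad}) on $\mathbb Z^2$. All functions are analytic germs at this solution, each depending on finitely many values $u_{m,n}=u(m,n)$. The values on one row and one column are independent variables and determine all the others.

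A {\it symmetry} is a family of $V$-valued functions $F_{m,n}$ of $u_{m+i,n}$ ($-L\le i\le N$) and $u_{m,n+i}$ ($|i|\le L$) satisfying the linearized equation
\begin{equation}\label{lin}
F_{m+1,n+1}=f_uF_{m,n}+f_{u_1}F_{m+1,n}+f_{\bar u_1}F_{m,n+1}.
\end{equation}
Explicit dependence on $m,n$ is allowed. Let $N\ge1$ and put $\phi_{m,n}=\partial F_{m,n}/\partial u_{m+N,n}$. Differentiating (\ref{lin}) in the rightmost variable gives the known relation \cite{LY,GGH}
\begin{equation}\label{lead}
\phi_{m,n+1}G_{m+N,n}=G_{m,n}\phi_{m,n},
\end{equation}
where $G_{m,n}$ is $f_{u_1}$ on the square with lower right corner $(m,n)$. Hence the condition $\phi_{m,n}\not\equiv0$ does not depend on $n$. Iterating (\ref{lead}) $L$ times expresses $\phi_{m,n}$ through the rows $\ge n$, and likewise through the rows $\le n$. So $\phi_{m,n}$ depends on row $n$ only.

We call $F$ a {\it higher symmetry} of order $N$ if $\phi_{m,n}\not\equiv0$ for two adjacent values of $m$, which we number $1-N$ and $2-N$. Equation (\ref{KG}) is invariant under $(m,n)\mapsto(n,m)$ and $(m,n)\mapsto(-m,-n)$. Thus for (\ref{KG}) the definition covers, after these reflections, every autonomous symmetry that is not a point symmetry.

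Let $\pi$ consist of the column $u_{0,k}$ and the values $u_{i,0}$ with $i<0$. It determines all $u_{m,n}$ with $m\le0$. For $n\geq0$ the {\it transfer map} of width $j$ is
$$M^j_n(\pi;\cdot):\ x=(u_{1,0},\dots,u_{j,0})\longmapsto(u_{1,n},\dots,u_{j,n}).$$
Its variations with respect to the $u_{0,k}$ correspond to the characteristic vector fields of \cite{H}, truncated to $j$ sites.

The {\it rank} of a family $\Phi(\pi;x)$ is its number of essential parameters in Lie's sense: the maximum over $\pi$ of the dimension of the complex span of the functions $\partial_{\pi_k}\Phi(\pi;\cdot)$. The rank is at most $C$ exactly when $\Phi=\Theta(\theta(\pi);x)$ with $\theta\in\C^C$ near a generic $\pi$. This condition is the vanishing of minors formed from Taylor coefficients, so it can be checked on any open set. A sequence of families is {\it bounded} if its ranks are bounded independently of $n$.

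{\bf Lemma 1}. {\it Let $F$ be a symmetry of order $N$ and let $j\ge1$. If $j>N$, assume that $M_n^{j-N}$ is bounded. Then $\Phi^j_n(\pi;x)=(F_{1-N,n},\dots,F_{j-N,n})$ is bounded.}

{\bf Proof}. The functions $F_{m,n}$ with $m\le-N$ do not depend on $x$. Neither do the coefficients of (\ref{lin}) to the left of column $0$. Let $\varphi_\nu$ run through the constant $1$ and the components of $F_{m,0}$ for $-N<m\le\min(0,j-N)$. By induction on $m$ and $n$, each component of $F_{m,n}$ in this range of $m$ is a linear combination of the $\varphi_\nu$ with coefficients depending only on $\pi$. The $\varphi_\nu$ involve a fixed finite set of parameters. This proves the lemma for $j\le N$.

Let $i=j-N>0$. By (\ref{lin}), $u+\varepsilon F$ solves (\ref{quad}) to first order in $\varepsilon$. Therefore
$$(F_{1,n},\dots,F_{i,n})=\partial_xM^i_n\cdot(F_{1,0},\dots,F_{i,0})+\sum_{k=0}^n\frac{\partial M^i_n}{\partial u_{0,k}}F_{0,k}.$$
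Write $M^i_n=\Theta(\theta(\pi);x)$ with $\theta\in\C^C$. The last sum becomes $\sum\gamma_{\mu\nu}(\pi)\,\varphi_\nu\,\partial_{\theta_\mu}\Theta$, with at most $C(Nr+1)$ coefficients. So the left side depends on $\pi$ only through $\theta$, $\gamma$ and a fixed finite set of parameters. $\square$

{\bf Theorem 1 (integrability test)}. {\it If (\ref{quad}) has a higher symmetry with $\det\phi_{m,n}\not\equiv0$ for all $m$, then $M^j_n$ is bounded for every $j$.}

{\bf Proof}. We use induction on $j$, so that $\Phi^j_n$ is bounded by Lemma 1. We have $\Phi^j_n=\tilde\Phi_n(b_n;M^j_n)$, where $b_n(\pi)$ lists the values $u_{m,k}$ with $-N-L\le m\le0$ and $|k-n|\le L$. The Jacobian of $\tilde\Phi_n$ in its second argument is block triangular with diagonal blocks $\phi_{m,n}$, so it is generically injective. Hence a variation of $\pi$ that annihilates $\Phi^j_n$ and $b_n$ also annihilates $M^j_n$. These variations form a subspace of bounded codimension. $\square$

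The next lemma turns boundedness into a statement about Lie algebras. We write $e^X$ for the time-one flow of $X$.

{\bf Lemma 2}. {\it Let $\T_1,\T_2,\dots$ be finite-dimensional abelian Lie algebras of germs of vector fields at a point. Suppose that the families $e^{\gamma_n}\circ\dots\circ e^{\gamma_1}$, with small $\gamma_k\in\T_k$, have rank at most $C$. Then for large $l$ the algebras $\T_k$, $k\ge l$, generate a Lie algebra of dimension at most $C$.}

{\bf Proof}. Pulled back to the source, the derivatives in the parameters are the fields $e^{\ad\gamma_1}\cdots e^{\ad\gamma_{k-1}}X$ with $X\in\T_k$. Over the fraction field of the power series in $\gamma$ they span a space of dimension $d\le C$. Choose a basis of it among the fields with $k\le l$. Apply $(e^{\ad\gamma_1}\cdots e^{\ad\gamma_l})^{-1}$ to this basis. We obtain independent fields $U_1,\dots,U_d$, involving only $\gamma_1,\dots,\gamma_l$, such that
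$$U_1\wedge\dots\wedge U_d\wedge e^{\ad\gamma_{l+1}}\cdots e^{\ad\gamma_{k-1}}X=0\qquad(X\in\T_k,\ k>l).$$
Here the exterior product is taken over that fraction field. Let $S_{l+1}$ be the complex span of the Taylor coefficients in $\gamma$ of all the last factors. Expanding the identity in $\gamma_{l+1},\gamma_{l+2},\dots$ gives $\dim S_{l+1}\le d$.

By construction, $S_k$ contains $\T_k$ and $S_{k+1}$, and it is stable under $\ad\T_k$. So the $S_k$ eventually equal one space $S$. This space contains all late $\T_k$ and is stable under them, so it contains the algebra they generate. $\square$

{\bf Example}. For a scalar multi-affine equation $M^1_n$ is a M\"obius map, and its rank is at most $3$. For $u_{1,1}+u=(u_1+\bar u_1)^2$, the values $v_n=u_{1,n}+u_{0,n+1}$ obey $v_{n+1}=v_n^2+c_n$ with free parameters $c_n$. The derivatives $\partial v_n/\partial c_k=\prod_{k<i<n}2v_i$ have distinct degrees in $v_0$. Hence $M^1_n$ is unbounded and the equation fails the test.

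\section{Equations and systems of the form $u_{1,1}+u=g(u_1+\bar u_1)$}

Up to Theorem 4 we assume that (\ref{KG}) satisfies (G) and (I) and has a higher symmetry. We do not assume that $\phi$ is invertible. Put
$$v_n=u_{1,n}+u_{0,n+1},\qquad p_n=u_{2,n}-u_{0,n},\qquad c_n=u_{0,n+2}-u_{0,n}.$$
Then $(v_{n+1},p_{n+1})=\Psi(v_n,p_n)+(c_n,0)$, where
$$\Psi(v,p)=\bigl(g(v),\ g(p+g(v))-v\bigr).$$
Define matrices $\xi,\eta$ by $g'(v)=\xi(g(v))=\eta(v)^{-1}$. For $a\in V$ let $X_a=a\,\partial_v$. The images of $X_a$ under $\Psi$ and $\Psi^{-1}$ are
\begin{equation}\label{Y}
\begin{aligned}
Y^+_a&=\xi(v)a\,\partial_v+\bigl(\xi(p+g^{-1}(v))\,\xi(v)-1\bigr)a\,\partial_p,\\
Y^-_a&=\eta(v)a\,\partial_v+\bigl(\eta(p+g(v))\,\eta(v)-1\bigr)a\,\partial_p.
\end{aligned}
\end{equation}
Let $\mathfrak L_2$ be the complex Lie algebra generated by all $X_a$ and $Y_a^\pm$, and let $\mathfrak L_1$ be generated by their $\partial_v$-parts.

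{\bf Lemma 3}. {\it a) The algebra $\mathfrak L_1$ is finite-dimensional, consists of entire fields, and is invariant under translations of $v$.

b) Regard the $\partial_p$-parts of the $Y^+_a$ as fields in $p$ with parameters $v,a$. If they have no common invariant distribution of rank strictly between $0$ and $r$, then the conclusions of a) hold for $\mathfrak L_2$.}

{\bf Proof}. Let $\Psi^2_n$ be the map $(v_0,p_0)\mapsto(v_n,p_n)$ and $\Psi^1_n$ the map $v_0\mapsto v_n$. They differ from $M^2_n$ and $M^1_n$ only by translations of source and target. Replace $\pi$ by $c=(c_k)$ and $\rho=(u_{0,1},u_{0,0},u_{-1,0},\dots)$. The maps $\Psi^j_n$ do not depend on $\rho$. We treat $j=1$ and then $j=2$, using the following property.

$(*)$ For $1-N\le m\le j-N$ and generic fixed $(v_0,p_0)$, the kernels of $\phi_{m,0}$ have zero intersection as $\rho$ varies.

Suppose that $(*)$ holds. Then $2r$ values of $\rho$, arbitrarily close to the base value, already give zero intersections. By (\ref{lead}), $\partial F_{m,n}/\partial u_{m+N,0}$ has the same kernel as $\phi_{m,0}$. So the copies of $\Phi^j_n$ at these values of $\rho$ together form an immersion. The proof of Theorem 1, applied to these copies, shows that $\Psi^j_n$ is bounded.

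Apply Lemma 2, taking for $\T_k$ the pull-back of $\{X_a\}$ by $\Psi^j_k$ at the base value of $c$. Transport $\T_{l-1},\T_l,\T_{l+1}$ to row $l$, with $l$ large. For $j=2$ we find that $X_a$, $Y^-_a$ and a translate of $Y^+_a$ generate a finite-dimensional algebra. For $j=1$ the same holds for their $\partial_v$-parts. A finite-dimensional space stable under $\partial_v$ consists of exponential polynomials in $v$ and is translation invariant. This gives the conclusions. The identities defining $\xi,\eta$ extend to the whole domain of $g$ by connectedness.

It remains to prove $(*)$. Let $W_n\ne V$ be the space of constant vectors annihilated identically by $\phi_{1-N,n}$. The variable $v_n$ is independent of row $n$, and it is also independent of row $n+1$. So (\ref{lead}) gives $g'(v)W_0=W_1$ for all $v$, and $W_0=0$ by (I).

Next, $\phi_{2-N,n}$ is a function of $p_n$ and of the $u_{i,n}$ with $i\le1$. Let $W_n(p_n)$ be its common kernel as these $u_{i,n}$ vary. In the same way, (\ref{lead}) shows that each map $p\mapsto g(p+g(v))-v$ carries the distribution $W_0$ to $W_1$. Differentiating in $v$ shows that $W_1$ is invariant under the $\partial_p$-parts of the $Y^+_a$. Under the hypothesis of b), both distributions therefore vanish at generic points. $\square$

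The following lemma will exclude affine and projective algebras. An eigenvector of an algebra means a common eigenvector of its elements.

{\bf Lemma 4}. {\it Let $\dim E=r+1\ge3$. Let $\A,\B\subset\operatorname{End}E$ be commutative unital algebras, each with a cyclic vector. Suppose that bases $t_a$ of $\A/\C$ and $t'_a$ of $\B/\C$ satisfy $\sum_at_ae\wedge t'_ae\wedge e=0$ for all $e\in E$. Suppose also that no common invariant subspace has dimension strictly between $0$ and $r$. Then there is no common invariant hyperplane, and $\A$ and $\B$ are not isomorphic.}

{\bf Proof}. We may add scalars to the $t_a,t'_a$ and change the two bases contragrediently. Every maximal ideal $\m\subset\A$ annihilates an eigenvector, and $\m E$ is a hyperplane. The same holds for $\B$.

{\it Step 1: a common hyperplane.} Suppose that $H=\ker\lambda$ is invariant under both algebras. Choose the $t_a,t'_a$ with images in $H$. Let $T(e),T'(e):\C^r\to H$ have columns $t_ae$ and $t'_ae$. The hypothesis says that $T(e)T'(e)^\top$ is symmetric. Take nonzero $s,s'$ with $T(s)=0$ and $T'(s')=0$.

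Polarization gives $T(f)T'(s)^\top=T'(s)T(f)^\top$, and $T(f)$ is invertible for $\A$-cyclic $f$. Hence $\operatorname{im}T'(s)=\mathfrak iE$ for a subspace $\mathfrak i\subset\A$. This image is invariant under both algebras. It is nonzero, since otherwise $\C s$ would be a common invariant line. So $T'(s)$ is invertible, and likewise $T(s')$.

Put $A(e)=T(e)T(s')^{-1}$, $B(e)=T'(e)T'(s)^{-1}$ and $S=T(s')T'(s)^\top$. The matrix $A(e)SB(e)^\top$ is symmetric. By polarization, so are $A(e)S$, $SB(e)^\top$ and $S$. It follows that $A(e)$ commutes with $B(e)$.

For $x\in H$, the operators $A(x)$ run through the span of the $t_a|_H$, and $A(x)y=A(y)x$ on $H$. The same holds for $B$. Put $c=\lambda(s)s'-\lambda(s')s\in H$, so that $A(c)=\lambda(s)$ and $B(c)=-\lambda(s')$. Polarizing $[A(x),B(x)]c=0$ gives
$$\lambda(s')A(x)+\lambda(s)B(x)=0\qquad(x\in H).$$
The vectors $s,s'$ do not both lie in $H$, since then $s=A(s')s=A(s)s'=0$. Hence one of the restrictions $\A|_H$, $\B|_H$ contains the other. They then have a common eigenvector, a contradiction.

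So only $0$ and $E$ are invariant under both algebras. Assume now that $\A\cong\B$. Neither algebra has a maximal ideal of square zero, for then both would act by scalars on an intersection of two hyperplanes. By exactness of the Koszul complex there is a linear map $K$, defined up to adding a scalar, with
\begin{equation}\label{K}
\textstyle\sum_at_ae\wedge t'_ae=e\wedge Ke.
\end{equation}

{\it Step 2: a cyclic eigenvector.} Suppose that an eigenvector $s'$ of $\B$ is $\A$-cyclic. Identify $E$ with $\A$ so that $s'=1$. Let $\lambda$ be a character of $\A$ with kernel $\m$. Arrange that $t_a\in\m$, $t'_as'=0$ and $Ks'=0$. Contract (\ref{K}) with $\lambda$ at $e=\varepsilon+x$, $x\in\m$, and compare powers of $\varepsilon$:
\begin{equation}\label{Kx}
Kx=\lambda(Kx)-\textstyle\sum_a\lambda(t'_ax)t_a,\qquad x\cdot Kx=0.
\end{equation}
If $\A$ is local, then
\begin{equation}\label{Km}
K\m\subset\m^2.
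\end{equation}
Indeed, (\ref{K}) taken modulo $\m x$ gives $Kx=ax$ for some $a\in\A$. Generic $x\in\m$ has $x^2\ne0$, and then $ax^2=0$ forces $a\in\m$.

If $\A$ is not local, then $x\cdot Kx=0$ puts $K\m$ in the local summand belonging to $\lambda$. We can choose $\lambda$ so that this summand has dimension at most $(r+1)/2<r$.

In both cases $Kx=0$ for some nonzero $x\in\m$. By (\ref{Kx}), $\B x\subset\m$. So $\B$ always has an eigenvector that is not $\A$-cyclic.

{\it Step 3: an arbitrary eigenvector.} Let $s$ be an eigenvector of $\A$, with annihilator $\m$ and $\m E=\ker\lambda$. Take $t_a\in\m$. Then $Ks=\kappa s$ for some $\kappa$, and linearizing (\ref{K}) at $s$ gives
$$\textstyle\sum_at_af\wedge t'_as=s\wedge(K-\kappa)f.$$
Choose the bases so that $s,t'_1s,\dots,t'_ks$ is a basis of $\B s$ and $t'_as=\gamma_as$ for $a>k$. Put $t=\kappa-\sum_{a>k}\gamma_at_a$. Cartan's lemma yields linear forms $c_{ab}=c_{ba}$ and $d_a$, for $a,b\le k$, with
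$$t_af=\textstyle\sum_bc_{ab}(f)t'_bs+d_a(f)s,\qquad (K-t)f\equiv\sum_ad_a(f)t'_as\pmod{\C s}.$$
Thus the $\A$-submodule $I=\C s+\sum_{a\le k}t_aE$ lies in $\B s$, and $\dim I\ge k$.

Suppose that $I\ne\B s$. Then $t_1f,\dots,t_kf$ is a basis of $I$ for cyclic $f$, so $I\subset\m E$. Since $s\in I$, we may change the bases so that $t_1f=\lambda(f)s$ for all $f$. Then $c_{a1}=0$ and $d_1=\lambda$, so $I$ is spanned by $s,t'_2s,\dots,t'_ks$. Therefore
\begin{equation}\label{I}
I\subset\m E,\qquad (K-t)f\equiv\lambda(f)\,t'_1s\pmod I,\qquad t'_1s\notin I.
\end{equation}
Whether or not $I=\B s$, we have $\B s=I+(K-t)E$.

{\it Step 4: a minimal eigenvector.} Consider the spaces $\B s$ and $\A s'$, where $s$ and $s'$ run through the eigenvectors of $\A$ and $\B$ respectively. Take one of least dimension, say $\B s$. By Step 2 it is not $E$. So it is not $\A$-invariant, and (\ref{I}) holds. Choose an eigenvector $s'\in\B s$ of $\B$. Minimality gives $s'\notin I$, so $\B s=I\oplus\C s'$. Arrange that $t'_as'=0$ and $Ks'=0$. Then all $\gamma_a$ vanish and $t=\kappa$.

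Step 3 applied to $s'$ gives $\A s'=I'+(K-t')E$, with $I'$ a $\B$-submodule and $t'\in\B$. Since $(K-\kappa)E\subset\B s$,
$$I+\A s'=\B s+\A s'=\B s+I'+(\kappa-t')E.$$
The left side is $\A$-invariant and the right side is $\B$-invariant. Hence $I+\A s'=E$.

We claim that $I\subset(\operatorname{rad}\A)E$. Otherwise $I\not\subset\m_2E$ for some maximal ideal $\m_2$, and then $I$ contains an eigenvector $s_2$ annihilated by $\m_2$. Minimality gives $\B s_2=\B s$. Now $I$ is the only $\A$-invariant hyperplane of $\B s$, so (\ref{I}) for $s_2$ gives $I\subset\m_2E$, a contradiction.

By Nakayama's lemma $s'$ is $\A$-cyclic, so Step 2 applies. Taking $f=s'$ in (\ref{I}) shows that $\kappa\ne0$. For $x\in\m$, (\ref{I}) gives $\kappa x\equiv Kx\pmod I$. By (\ref{Kx}), $x^2\in I\subset\operatorname{rad}\A$, so $\A$ is local. Then (\ref{Km}) gives $\m=I+\m^2$. Hence $I=\m$ and $\B s=E$, a contradiction. $\square$

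{\bf Theorem 2}. {\it One of the following holds.
\begin{enumerate}
\item[a)] $r=1$ and $g$ is affine.
\item[b)] $r=1$ and, after rescaling $u$, the function $w=e^u$ satisfies
$$a_1w_{1,1}w_1\bar w_1w+a_2w_{1,1}w+a_3w_1\bar w_1+a_4=0,$$
with $\Delta=a_1a_4-a_2a_3\ne0$ and $(a_1,a_4)\ne(0,0)$.
\item[c)] $g(v)=\beta+J(v-\alpha)$, where $J$ is birational and homogeneous of degree $-1$. Moreover $\eta(v)=-Q(v-\alpha)$ and $\xi(v)=-R(v-\beta)$, with $Q,R$ homogeneous quadratic. The constant fields and the fields $R(y)b\,\partial_y$ are the components $\g_{-1}$ and $\g_1$ of a simple graded Lie algebra $\g_{-1}\oplus\g_0\oplus\g_1$. The same holds with $Q$ in place of $R$.
\end{enumerate}}

{\bf Proof}. Let $r=1$ and let $g$ be nonlinear. We use Lie's classification of finite-dimensional algebras of vector fields on a line. Since $\mathfrak L_1$ contains $\partial_v$, it lies in $\langle1,v,v^2\rangle\partial_v$ or, after rescaling, in $\langle1,e^v,e^{-v}\rangle\partial_v$. These are the quadratic fields in the coordinate $v$ or $e^v$. In that coordinate $g$ carries the two independent quadratic fields $\partial_v$ and $\eta\,\partial_v$ to quadratic fields. So its Schwarzian derivative is a quadratic differential invariant under both, and therefore vanishes. Thus $g$ is a M\"obius map in that coordinate, which gives c) or b).

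Let $r\ge2$ and put $z=g(v)$. Let $\T$ and $\T'$ be the algebras of fields that are constant in $v$ and in $z$ respectively. They generate a transitive algebra $\g\subset\mathfrak L_1$. Let $\h\subset\mathfrak{gl}(V)$ be its linear isotropy algebra. By translation invariance, the Jacobian in $v$ of every field of $\g$ lies in $\h$ at every point. For the fields $\eta a\,\partial_v$ this says that
$$g'(v)^{-1}g''(v)(b,\cdot)\in\h\qquad(b\in V).$$
If $W$ is $\h$-invariant, then $g'(v)W$ is constant. So $\h$ is irreducible by (I), and the isotropy subalgebra $\mathfrak p\subset\g$ is maximal. Also $\h$ preserves no nondegenerate symmetric form. Otherwise $g'^{-1}g''$ would give a tensor that is symmetric in two indices and skew in two, so $g''=0$, contrary to (I).

A nonzero abelian ideal of $\g$ is transitive, because $\h$ is irreducible. In coordinates in which this ideal is constant, $\g$ is affine. If there is no such ideal, then $\g$ is semisimple. By Morozov's theorem \cite[Ch.~6]{OV}, its maximal subalgebra $\mathfrak p$ is semisimple or parabolic. In the first case $\h$ would preserve the Killing form on $\mathfrak p^\perp\cong V$, which we have excluded. So $\mathfrak p$ is parabolic with $\g/\mathfrak p$ irreducible. This means that $\g=\g_{-1}\oplus\g_0\oplus\g_1$ is simple and $\mathfrak p=\g_0\oplus\g_1$.

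Suppose that $\g$ is affine, or is $\mathfrak{sl}_{r+1}$ acting on $\mathbb P^r$. Then $\g\subset\mathfrak{sl}(E)$ with $\dim E=r+1$. The spaces $\A=\C+\T$ and $\B=\C+\T'$ are commutative and have cyclic vectors, so they are associative algebras (compare \cite{HT}). By (G), $\sum_a\partial_{v_a}\wedge\partial_{z_a}=0$, which is the identity of Lemma 4. A common invariant subspace $U$ with $0<\dim U<r$ would give a foliation by the spaces $\mathbb P(U+\C e)$. It would be parallel in both $v$ and $z$, contrary to (I). So Lemma 4 applies, and it excludes the affine case.

In the projective case the classification just made also applies to $\mathfrak L_1$, so $\dim\mathfrak L_1\le r^2+2r$. But $\mathfrak L_1$ contains both $\g$ and $g_*\g$, so all three coincide. Thus $g_*$ is an automorphism of $\mathfrak{sl}(E)$ taking $\T'$ to $\T$. Every such automorphism is a conjugation, possibly composed with $X\mapsto-X^\top$. Hence $\A\cong\B$, contrary to Lemma 4.

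In all remaining cases we use the prolongation theorem \cite{KN,Ya}. It states that, outside the projective case, the vector fields on $\g_{-1}$ whose Jacobian lies everywhere in $\g_0$ are exactly the constant, linear and quadratic fields that make up $\g_{-1}\oplus\g_0\oplus\g_1$. By dimension, $\g$ has this form in the coordinate $v$, and likewise in $z$. So $\T$ and $\T'$ are the abelian nilradicals of two parabolic subalgebras.

Two parabolic subalgebras contain a common Cartan subalgebra. It contains grading elements $\mathcal E$ and $\mathcal E'$, with eigenvalues $0,\pm1$, that act as $-1$ on $\T$ and on $\T'$ respectively. Necessarily $\mathcal E=(v-\alpha)\partial_v$ and $\mathcal E'=(z-\beta)\partial_z$. The eigenvalues of $\ad(\mathcal E+\mathcal E')$ are nonpositive on $\T$ and on $\T'$, hence on all of $\g$. Their sum is zero, so $\mathcal E'=-\mathcal E$. This is the homogeneity of $J$, and it makes $Q$ and $R$ homogeneous quadratic. Euler's identity gives $J(x)=Q(x)^{-1}x$ and $J^{-1}(y)=R(y)^{-1}y$, so $J$ is birational. $\square$

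For $r=1$ these are the three families of \cite{HG}. The algebra $\mathfrak L_2$ now fixes the parameters.

{\bf Theorem 3}. {\it In case b), $a_3=\pm a_2$. In case c), $\alpha=\beta$, $J\circ J=\mathrm{id}$, and $J(x)=\sigma(x^{-1})$ for a simple Jordan algebra on $V$ and some $\sigma\in GL(V)$.}

{\bf Proof}. {\it Case b).} Lemma 3b applies because $r=1$. Replacing $u$ by $-u$ if necessary, we assume $a_1\ne0$. Put $Z=e^v$, $P=e^p$ and $q=a_1a_4$. With $n_1=a_1Z+a_3$ and $n_2=a_2Z+a_4$, we have $\xi=-n_1n_2/(\Delta Z)$ and $e^{g^{-1}(v)}=-n_2/n_1$. So (\ref{Y}) becomes
$$Y^+=-\frac{n_1n_2}{\Delta Z}\,\partial_v-\left(\frac{(a_3n_1-a_1Pn_2)(a_4n_1-a_2Pn_2)}{\Delta^2PZ}+1\right)\partial_p.$$
The field $Y^-$ is obtained by exchanging $a_2$ and $a_3$. The terms proportional to $Z$ are eigencomponents for $\ad\partial_v$. Hence $\mathfrak L_2$ contains $Z(a_2\partial_v+A)$ and $Z(a_3\partial_v+B)$, where
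$$\Delta A=(a_3-a_2P)(q-a_2^2P)\partial_P,\qquad \Delta B=(a_2-a_3P)(q-a_3^2P)\partial_P.$$
It therefore contains $ZC$, where
$$C=a_3A-a_2B=\Delta^{-1}(a_3^2-a_2^2)(q-a_2a_3P^2)\partial_P.$$

Suppose that $a_3^2\ne a_2^2$, so that $C\ne0$. By the symmetry between $Y^+$ and $Y^-$ we may take $a_2\ne0$. Repeated brackets of $Z(a_2\partial_v+A)$ with $ZC$ give
$$Z^{n+1}\textstyle\prod_{i=1}^n(ia_2+\ad A)\,C,$$
and these must vanish for large $n$. On quadratic fields $\ad A$ has the eigenvalues $0,\pm a_2$. The eigenvector for $-a_2$ is $(a_3-a_2P)^2\partial_P$, so $C$ is a nonzero multiple of this field. The coefficient of $P$ gives $a_3=0$. The coefficient of $P^2$ then gives $a_2=0$, a contradiction.

{\it Case c).} Put $\delta=\alpha-\beta$ and $R(a,b)=R(a+b)-R(a)-R(b)$. After translations of $v$, the fields (\ref{Y}) become
$$\begin{aligned}
Y^+_a&=-R(y)a\,\partial_y+\bigl(R(p+\delta+J^{-1}(y))R(y)-1\bigr)a\,\partial_p,\\
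Y^-_a&=-Q(y)a\,\partial_y+\bigl(Q(p-\delta+J(y))Q(y)-1\bigr)a\,\partial_p.
\end{aligned}$$
In the $\partial_p$-part of $Y^+_a$, the terms homogeneous of degrees $2$ and $1$ in $y$ are $R(p+\delta)b$ and $R(p+\delta,J^{-1}(y))b$, with $b=R(y)a$. In the coordinate $p+\delta$ they span $\g_1$ and $[\g_{-1},\g_1]=\g_0$. At a generic point $\g_1$ is a transitive abelian ideal of $\g_0\oplus\g_1$, and $\g_0$ acts on it irreducibly. So there is no proper nonzero invariant distribution, and Lemma 3b applies.

Set $p=-\delta$. The matrix $R(J^{-1}(y))R(y)$ is entire and homogeneous of degree $0$, so it is a constant $C_0$. Since $R$ is symmetric, $R(y)C_0=C_0^\top R(y)$. Thus $g'$ maps each eigenspace of $C_0$ onto the corresponding eigenspace of $C_0^\top$. By (I), $C_0$ is a scalar $\kappa$.

Since $Q(J^{-1}(y))R(y)=1$, we get $R=\kappa Q$ and $J^{-1}=\kappa^{-1}J$. Hence $J\circ J=\kappa$, and $y=J(\kappa^{-1}J(y))=\kappa^2y$. So $\kappa=\pm1$, and
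$$\begin{aligned}
Y^+_a&=-R(y)a\,\partial_y+\bigl(R(p+\delta)R(y)+R(p+\delta,J^{-1}(y))R(y)+\kappa-1\bigr)a\,\partial_p,\\
\kappa Y^-_a&=-R(y)a\,\partial_y+\bigl(\kappa R(p-\delta)R(y)+R(p-\delta,J^{-1}(y))R(y)+1-\kappa\bigr)a\,\partial_p.
\end{aligned}$$
The middle terms are entire and homogeneous of degree $1$, hence linear in $y$.

Grade vector fields by $\deg y=1$, $\deg\partial_y=-1$ and $\deg p=0$. The top parts of $Y^\pm_a$ are $R(p\pm\delta)R(y)a\,\partial_p$, of degree $2$. Degrees in $\mathfrak L_2$ are bounded, so all long brackets of these top parts vanish. Fixing a generic $y$, we see that the fields $R(p\pm\delta)b\,\partial_p$ generate a nilpotent Lie algebra.

Put $Z_b=R(p)b\,\partial_p\in\g_1$. The nilpotent algebra contains $D_b=[\delta\,\partial_p,Z_b]\in\g_0$ and $Z_b+R(\delta)b\,\partial_p$ for all $b$. So $\ad D_b$ is nilpotent on $\g_1$. In terms of the Killing form and the grading element $\mathcal E=p\,\partial_p$,
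$$0=2\operatorname{tr}_{\g_1}\ad D_b=(\mathcal E,D_b)=-(\delta\,\partial_p,Z_b).$$
The Killing form pairs $\g_{-1}$ and $\g_1$ nondegenerately, so $\delta=0$.

Suppose that $\kappa=-1$. Then $\mathfrak L_2$ contains $Y^+_a+Y^-_a=(2R(p)R(y)-4)a\,\partial_p$. It also contains every $Z_b$, as we see by differentiating $Y^+_a$ twice in $y$. The brackets of these two kinds of fields span $\g_0$, which contains $\mathcal E$. So both summands of $Y^+_a+Y^-_a$ lie in $\mathfrak L_2$. Hence $\mathfrak L_2$ contains the whole simple algebra $\g$ acting on $p$, together with a nonconstant element of $\C[y]\otimes\g$. By simplicity it contains $\chi\otimes\g$ for a nonconstant polynomial $\chi$. It then contains every $\chi^n\otimes\g$, which is impossible. Thus $\kappa=1$ and $J\circ J=\mathrm{id}$.

Finally, the outer components of a graded Lie algebra $\g_{-1}\oplus\g_0\oplus\g_1$ form a Jordan pair. For the algebra attached to $Q$, the quadratic map of this pair is $Q$, up to sign. Choose $e$ with $Q(e)$ invertible. By \cite[\S1]{Lo}, $V$ is a Jordan algebra with unit $e$ and quadratic representation $U_x=Q(x)Q(e)^{-1}$. An ideal is invariant under all $U_x$, so the algebra is simple by (I). Since $x^{-1}=U_x^{-1}x$, we have $J(x)=Q(e)^{-1}x^{-1}$. $\square$

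For completeness we verify the converse.

{\bf Theorem 4}. {\it Each of the models 1)--3) has a higher symmetry of order one.}

{\bf Proof}. For a linear equation take $F=u_1-u$. Otherwise let $F=\psi(u_1-u_{-1})$ with $\psi$ odd, and put
$$\Lambda(x,y)=\psi(g(y)-x)-g'(x)\,\psi(y-g(x)).$$
With $x=u_1+\bar u_1$, equation (\ref{lin}) reads $\Lambda(x,u_2+u_{1,1})=\Lambda(x,u+u_{-1,1})$. So it suffices that $\Lambda$ be independent of $y$.

In case 2) take $\psi(p)=(e^p+\epsilon)/(e^p-\epsilon)$, as in \cite{HG}. Both terms of $\Lambda$ are M\"obius functions of $e^y$. The equation gives $g(g(x)+\ln\epsilon)\equiv x+\ln\epsilon\pmod{2\pi i}$. So both poles lie at $y_0=g(x)+\ln\epsilon$, and $g'(y_0)g'(x)=1$. The residues $2/g'(y_0)$ and $-2g'(x)$ cancel, so $\Lambda$ does not depend on $y$.

In case 3) take $\psi=g$. Since $g$ is an involution, $g(y)=\sigma(y^{-1})=(\sigma^{-1}y)^{-1}$. With $b=\sigma^{-1}y$,
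$$\sigma^{-1}\Lambda=(b^{-1}-x)^{-1}+(U_xb-x)^{-1}=-x^{-1}.$$
The last equality is Hua's identity \cite{Ja}. $\square$

In case c) the shift $u\mapsto u+\alpha/2$ removes $\alpha=\beta$. Theorems 2--4 therefore give the classification.

{\bf Theorem 5}. {\it Let $r=1$, or let $r\geq 2$ and let $g$ satisfy (G) and (I). Then (\ref{KG}) has a higher symmetry of some order, autonomous or not, if and only if an affine change of $u$ brings it to one of the models 1)--3), with $g$ continued to its natural domain. In that case it has an autonomous higher symmetry of order one.}

{\bf Corollary of Theorem 5}. {\it Equation (\ref{open}) has no higher symmetry of any order. Neither has the equation of Theorem 2b when $a_3^2\ne a_2^2$, nor any two-component system satisfying (G) and (I).}

The last statement holds because there is no two-dimensional simple complex Jordan algebra. For every $r\ge3$ the map $g(x)=x/\langle x,x\rangle$ belongs to case 3). So does inversion in the algebras of square, symmetric and even-order skew-symmetric matrices, and in the $27$-dimensional Albert algebra.

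\section{Conclusions}

One higher symmetry with invertible leading coefficient bounds the number of essential parameters in every transfer map of a quad system. For the Klein--Gordon class, strips of width one and two give a complete classification, and invertibility is not needed. The scalar classification has no restriction on $g$ beyond analyticity and $g'\neq0$. Systems that are reducible or not of gradient type are not classified here, and the conjecture of \cite{HG0} for general equations (\ref{quad}) is neither used nor proved.

\end{document}
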